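\documentclass[11pt]{article}
\usepackage{a4,parskip,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\x}{{\bf x}}
\newcommand{\clip}{{\rm clip}_K}

\begin{document}

\centerline{\bf\Large The smallest asymptotic variance of a debiased Lasso}
\vskip .05in
\centerline{\bf\Large for every design covariance}
\vskip .1in
\centerline{Claude. Autonomous unpublished manuscript}

{\bf MSC 2020 subject classifications:} Primary 62J07; secondary 62C20, 62E20.\\
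{\bf Keywords and phrases:} asymptotic efficiency, debiasing, factor model, Lasso, local asymptotic minimax theorem, sparsity.

{\bf Abstract.} We study one coefficient $\beta_1$ of a sparse or weakly sparse linear model with Gaussian noise and Gaussian design, the design covariance $\Sigma=\Theta^{-1}$ being known. Van de Geer showed that for certain $\Sigma$ a debiased Lasso has asymptotic variance below $\Theta_{1,1}$, and left the efficiency problem for general $\Sigma$ open. We determine the efficiency bound with no restriction on the largest eigenvalue of $\Sigma$. Call a vector $a$ negligible if $a^T\beta$ can be estimated at a rate faster than $1/\sqrt n$. The asymptotic minimax risk over all estimators is the smallest value of $u^T\Sigma u$ with ${\rm e}_1-\Sigma u$ negligible, and an asymptotically linear estimator reaches it. We evaluate the bound in closed form for $\ell_1$-balls and for approximate factor models. In the remaining cases we locate it between two points of the noiseless Lasso path, and show that neither point can be improved.

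\section{Introduction}

We observe
$$Y=X\beta+\epsilon ,$$
where the $n$ rows of $X$ are independent copies of $\x\sim\N_p(0,\Sigma)$ and $\epsilon\sim\N_n(0,I)$ is independent of $X$. The target is $\beta_1$. As in van de Geer \cite{vdG}, $\Sigma$ has unit diagonal and its smallest eigenvalue $\Lambda_{\min}^2$ stays away from zero. Its largest eigenvalue, written $\Lambda$, can be as large as a multiple of $p$. We take $\Sigma$ as known and put $\Theta:=\Sigma^{-1}$.

Theorem 2.1 of \cite{vdG} gives a sufficient condition under which a debiased Lasso has asymptotic variance less than $\Theta_{1,1}$. The estimator is shown there to be efficient for specially constructed $\Sigma$. We replace that condition by a necessary and sufficient one. We then prove that the resulting variances cannot be beaten by any estimator, whatever $\Sigma$ is.

\subsection{The debiased Lasso and sparsity assumptions}

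Fix $0\le r\le1$, and let $\|b\|_0^0$ count the non-zero entries of $b$. The models of \cite{vdG} are
\begin{equation}\label{model}
\B_M:=\{b\in\R^p:\ \|b\|_r^r\le Ms^{(2-r)/2}\},\qquad M=1,2,\ldots
\end{equation}
We keep the constant $M$ free, so that only the order of $s$ matters. It plays the part of the radius of the neighbourhood in H\'ajek's minimax theorem \cite{Hajek}. Put
$$k:=n^{r/2}s^{(2-r)/2},\qquad \alpha:=(1-r)/2 .$$
Then $\sqrt n\,\B_M=\{h:\|h\|_r^r\le Mk\}$, and $k=s$ if $r=0$.

The debiased Lasso \cite{ZZ,vdGBRD,JM14} with direction $u\in\R^p$ is $\hat\beta_1+u^TX^T(Y-X\hat\beta)/n$, with $\hat\beta$ the Lasso. After sample splitting its error is, up to smaller order terms,
$$u^TX^T\epsilon/n+a^T(\hat\beta-\beta),\qquad a:={\rm e}_1-\Sigma u .$$
The choice $u=\Theta{\rm e}_1$ removes the second term and gives variance $\Theta_{1,1}$; see \cite{JM18,BZ}. In \cite{vdG} the direction comes from an ``eligible pair'' $(\gamma^\sharp,\lambda^\sharp)$. It is proportional to $(1,-\gamma^{\sharp T})^T$, with $\|a\|_\infty=O(\lambda^\sharp)$ and $\lambda^\sharp\|\gamma^\sharp\|_1\to0$. The second term then vanishes fast enough if
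\begin{equation}\label{old}
\lambda^\sharp k\log^\alpha p\to0 .
\end{equation}

\subsection{Lower bounds and related work}

Building on \cite{JvdG}, Section 1.2 of \cite{vdG} derives the Cram\'er Rao bound
\begin{equation}\label{oldCR}
\Big(\min_{\|c\|_r^r\le Mk}\E(\x_1-\x_{-1}c)^2\Big)^{-1}
\end{equation}
for regular asymptotically linear estimators (with a restriction on $M$ if $r=0$). It is reached when there is an eligible pair satisfying (\ref{old}) with $\|\gamma^\sharp\|_r^r=O(k)$. We will see that for $r=1$ the bound (\ref{oldCR}) is always reached, and that for $r<1$ it can be too small. Bellec and Zhang \cite{BZ} point out that a variance below $\Theta_{1,1}$ rules out regularity along the dense direction $\Theta{\rm e}_1$. Our results describe how much can be gained once this is given up.

For convex models, affine estimators of a linear functional are minimax up to a constant factor \cite{Donoho}. Armstrong, Koles\'ar and Kwon \cite{AKK} use this for an $\ell_1$-constraint and a fixed design, and obtain the best affine estimator from a node-wise Lasso. For non-convex models affine estimators can fail badly \cite{CL}. Minimax rates for linear functionals of a sparse vector are known in the sequence model \cite{CCT,XH25}, and \cite{XH26} studies testing rates in regression with a bounded spectrum. These papers do not give the exact constant in the present problem.

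Several of our tools have a history. The averaging in Lemma \ref{invariance} is modelled on the Hunt--Stein argument. Lemma \ref{global} is a form of sample amplification in the sense of \cite{Axelrod}. Thresholds that depend on the loadings, and priors with independent sparse coordinates, appear in \cite{CCT,CMS,XH25}. Moment matching in lower bounds goes back to \cite{LNS}. The statistic used for Example \ref{groups} adapts the Fourier estimators of a null mean in \cite{JC,KG}.

\subsection{Notations and definitions}

All quantities may depend on $n$, which is even. The constants $r$ and $M$ are fixed as $n\to\infty$. A statement holds \emph{uniformly} if it holds uniformly in $\beta\in\B_M$ for every $M$. If a relation ``$\le o(1)$'' holds for every $M$, it also holds along some $M_n\to\infty$; we use this diagonal argument freely. Estimators may be randomized. We write $C$ for constants that do not depend on $n$, and
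$$\|b\|_\Sigma^2:=b^T\Sigma b,\qquad \hat\Sigma:=X^TX/n,\qquad S_a:=a^T\Theta X^T\epsilon/\sqrt n .$$
Thus $\E S_aS_{a'}=a^T\Theta a'$ and $\E S_a^4\le9(a^T\Theta a)^2$. The $L_2$-norm of a random variable is $\|\cdot\|$, and $\clip$ is the projection of $\R$ on $[-K,K]$. The entry-wise $q$-th power of a matrix $A$ is $A^{\circ q}$.

\begin{definition}\label{attainable}
Let
$$\mathcal R(M):=\inf_T\sup_{\beta\in\B_M}\E_\beta\min\{n(T-\beta_1)^2,M\},$$
the infimum being over all estimators. A bounded sequence $v=v_n$ is \emph{attainable} if $\mathcal R(M)\le v+o(1)$ for every $M$.
\end{definition}

If some estimator is uniformly asymptotically normal with variance $v$, then $v$ is attainable. The definition itself asks for neither regularity nor linearity.

\subsection{Organization of the rest of the paper}

Section \ref{general} has the main theorem. Section \ref{closed} evaluates the bound; Table \ref{summary} gives an overview. Section \ref{conclusion} concludes, Section \ref{proofs} has the proofs, and Section \ref{tools} lists the auxiliary facts.

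\begin{table}[!htbp]
\centering
\begin{tabular}{l|l|l|l}
model & $\Sigma$ & bound & result\\ \hline
$0\le r\le1$ & arbitrary & $V(M)$ & Theorem \ref{main}\\
$r=1$ & arbitrary & $U(1/(Mk))$ & Theorem \ref{lasso}\\
$0\le r<1$ & $\Lambda=O(1)$ & $U(1/(Mk))$ & Theorem \ref{lasso}\\
$0\le r<1$ & approximate factor model & $U_\varphi(M)$ & Theorem \ref{factor}
\end{tabular}
\caption{In each row, $v$ is attainable if and only if it is at least the bound minus $o(1)$, for every $M$.}\label{summary}
\end{table}

\section{The case of arbitrary $\Sigma$}\label{general}

In this section the models need not be (\ref{model}). We only use $\Theta_{1,1}=O(1)$ and the following two conditions, which are in force throughout the paper.

\begin{condition}\label{scale}
The sets $\B_M$ are non-empty, $t\B_M\subset\B_M$ for $|t|\le1$, and $\B_M+\B_{M'}\subset\B_{M+M'}$.
\end{condition}

\begin{condition}\label{pilot}
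There is an estimator $\hat\beta$ based on $n/2$ observations such that $\|\hat\beta-\beta\|_\Sigma=o_\PP(1)$ uniformly.
\end{condition}

Condition \ref{scale} holds for (\ref{model}), and also for group sparse vectors or low rank matrices. Condition \ref{pilot} is the first of the two rate assumptions in Theorem 2.1 of \cite{vdG}. For (\ref{model}) the Lasso satisfies it when $\max(s,1)\log p=o(n)$; see Examples 2.1--2.3 of \cite{vdG}.

Split the sample into halves $I$ and $II$, with estimators $\hat\beta_I$ and $\hat\beta_{II}$ as in Condition \ref{pilot}. Define the debiased vector
$$\tilde\beta:=\frac{\hat\beta_I+\hat\beta_{II}}2+\frac\Theta n\Big(X_I^T(Y_I-X_I\hat\beta_{II})+X_{II}^T(Y_{II}-X_{II}\hat\beta_I)\Big).$$

\begin{definition}
A non-random $a\in\R^p$ is \emph{negligible} if there is an estimator $\hat L$ with $\hat L-a^T\beta=o_\PP(1/\sqrt n)$ uniformly.
\end{definition}

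\begin{lemma}\label{direction}
Let $u$ be non-random with $\|u\|_\Sigma=O(1)$. There is an estimator with
\begin{equation}\label{linear}
\hat b_1-\beta_1=u^TX^T\epsilon/n+o_\PP(1/\sqrt n)\quad\mbox{uniformly}
\end{equation}
if and only if $a={\rm e}_1-\Sigma u$ is negligible. In that case one can take
\begin{equation}\label{estimator}
\hat b_1:=u^T\Sigma\tilde\beta+\hat L .
\end{equation}
\end{lemma}

The estimator of \cite{vdG} is (\ref{estimator}) with $\hat L=a^T(\hat\beta_I+\hat\beta_{II})/2$. The main theorem says that nothing outside the class (\ref{estimator}) does better. To state it, let
$$\Delta_M(a):=\sqrt n\,\inf_{\hat L}\ \sup_{\beta\in\B_M,\ \|\beta\|_\Sigma\le1}\E_\beta|\hat L-a^T\beta| .$$
This is a seminorm in $a$. The estimator $a^T\Theta X^TY/n$ shows that it is at most $(3a^T\Theta a)^{1/2}$. Put
$$V(M):=\min_{u\in\R^p}\Big\{u^T\Sigma u+2M\Delta_M({\rm e}_1-\Sigma u)\Big\}\le\Theta_{1,1}.$$

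\begin{theorem}\label{main}
For a bounded sequence $v$ the following are equivalent.

{\rm(a)} $v$ is attainable.\\
{\rm(b)} $V(M)\le v+o(1)$ for every $M$.\\
{\rm(c)} There is a non-random $u$ with $u^T\Sigma u\le v+o(1)$ such that ${\rm e}_1-\Sigma u$ is negligible.\\
{\rm(d)} There are a non-random $u$ with $u^T\Sigma u\le v+o(1)$ and an estimator satisfying {\rm(\ref{linear})}.
\end{theorem}

An estimator satisfying (\ref{linear}) is uniformly asymptotically normal with variance $u^T\Sigma u$, because $u^T\hat\Sigma u=u^T\Sigma u\,\chi_n^2/n$. Taking $v$ constant gives the next statement.

\begin{corollary}
It holds that
$$\lim_{M\to\infty}\limsup_{n\to\infty}\mathcal R(M)=\lim_{M\to\infty}\limsup_{n\to\infty}V(M)=:V^* ,$$
and there is a uniformly asymptotically linear and normal estimator whose asymptotic variance is at most $V^*+o(1)$.
\end{corollary}

\begin{remark}
The proof shows that (b) amounts to the existence of $u$ with $u^T\Sigma u\le v+o(1)$ and $\Delta_M({\rm e}_1-\Sigma u)\to0$ for every $M$. So the exact constant for $\beta_1$ is determined by the \emph{rates} at which other linear functionals can be estimated.
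\end{remark}

\begin{remark}
Let $\mathcal H_M:=\{h:\ a^Th\le M\Delta_M(a)\ \forall\,a\}$. Its support function is $M\Delta_M$. Exchanging minimum and maximum gives
$$V(M)=\max_{h\in\mathcal H_M}\{2h_1-h^T\Sigma h\}.$$
On the line through $h$ this quadratic has maximum $h_1^2/h^T\Sigma h$. Hence $V(M)$ is a Cram\'er Rao bound in which $\mathcal H_M$ takes the place of the model directions of \cite{vdG}.
\end{remark}

The main work is in (a) $\Rightarrow$ (b). We first average a nearly minimax estimator over translations, so that its error becomes almost a fixed function of $(X,\epsilon)$. We then smooth it with Gaussian noise, which removes all of this function except a term $u^TX^T\epsilon/n$.

\section{Finding negligible vectors}\label{closed}

We return to the models (\ref{model}) and assume $1\le k\le n$. Define
\begin{equation}\label{check}
\hat e:=Y_{II}-X_{II}\hat\beta_I,\qquad \hat\kappa:=\frac{n}{2\|\hat e\|_2},\qquad Z:=\hat\kappa\Big(\hat\beta_I+2\Theta X_{II}^T\hat e/n\Big).
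\end{equation}
So $Z$ is a rescaled debiased vector. Let ${\rm soft}_\tau(z):={\rm sign}(z)(|z|-\tau)_+$.

\begin{lemma}\label{threshold}
Let $\tau_j\ge2$ for all $j$ with $a_j\ne0$. Suppose that
$$k\max_j|a_j|\tau_j^{1-r}\to0,\qquad \sum_ja_j^2\exp(-\Lambda_{\min}^2\tau_j^2/8)\to0 .$$
Then $a$ is negligible, with $\hat L=\sum_ja_j\,{\rm soft}_{\tau_j}(Z_j)/\hat\kappa$.
\end{lemma}

The upper bounds in Theorems \ref{lasso} and \ref{factor} are reached by (\ref{estimator}) with this explicit $\hat L$.

\subsection{Using the Lasso}

The population version of the program in \cite{JM14} is
$$U(\lambda):=\min\{u^T\Sigma u:\ \|{\rm e}_1-\Sigma u\|_\infty\le\lambda\}=\max_h\{2h_1-h^T\Sigma h-2\lambda\|h\|_1\}.$$
The right hand side is a noiseless Lasso. Put
$$\ell:=\log^\alpha(e+\Lambda),\qquad \ell_-:=\log^\alpha(e+\min(\Lambda,k^2)).$$

\begin{theorem}\label{lasso}
{\rm(a)} If $v$ is attainable, then $v\ge U(\ell_-/(Mk))-o(1)$ for every $M$.\\
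{\rm(b)} If $v\ge U(1/(Mk\ell))-o(1)$ for every $M$, then $v$ is attainable.
\end{theorem}

The two parts match if $r=1$ or $\Lambda=O(1)$. Compared with (\ref{old}), part (b) has $\Lambda\le p$ in place of $p$, and it does not need $\lambda^\sharp\|\gamma^\sharp\|_1\to0$.

\begin{corollary}\label{ell1}
Let $r=1$ and let $\Sigma$ be arbitrary. If $v$ is at least {\rm(\ref{oldCR})} minus $o(1)$ for every $M$, then $v$ is attainable.
\end{corollary}

\subsection{Approximate factor models}

For $r<1$ and unbounded $\Lambda$ the $\ell_1$-penalty is not the right one. Let
$$\varphi(x):=\int_0^x\log^{-\alpha}(e+1/y)\,dy,\qquad x\ge0,$$
which is a convex function, and define
$$U_\varphi(M):=\max_h\Big\{2h_1-h^T\Sigma h-\frac2{Mk^2}\sum_j\varphi(k|h_j|)\Big\}.$$

\begin{theorem}\label{factor}
Let $r<1$.\\
{\rm(a)} For arbitrary $\Sigma$: if $v\ge U_\varphi(M)-o(1)$ for every $M$, then $v$ is attainable.\\
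{\rm(b)} Suppose that $k\to\infty$ and that, for constants $C_0\ge1$ and $c>0$, at most $d\ge1$ eigenvalues of $\Sigma$ exceed $C_0$, where
$$d\log^2p\le k^{1-c}.$$
Then the converse of {\rm(a)} holds.
\end{theorem}

Nothing is assumed about the size of the $d$ large eigenvalues or about their eigenvectors.

\subsection{The logarithms and the number of factors are sharp}

Let $r<1$, $k\to\infty$, $p>k^4+1$ and $\log p=k^{o(1)}$; for instance $k=\sqrt n$ and $p=n^3$. Put $\ell_0:=\log^\alpha k$, and let $1\le\ell'=o(\ell_0)$ be any sequence. In both examples $\ell\asymp\ell_-\asymp\ell_0$. The variables $f,z_1,z_2,\ldots$, and all $\x_j$ with $j>N+1$, are independent standard normal.

\begin{example}[One factor]\label{onefactor}
Let $N:=\lceil k^4\rceil$, $R:=k\ell_0$ and
$$\x_1:=(f+z_1)/\sqrt2,\qquad \x_j:=f/R+\sqrt{1-R^{-2}}\,z_j,\quad 2\le j\le N+1 .$$
Then every attainable $v$ is at least $2-o(1)$. But for every $M$ we have $U(1/(Mk\ell'))\le1$ eventually, and (\ref{oldCR}) tends to $1$. So $\ell$ cannot be replaced by $\ell'$ in Theorem \ref{lasso}(b), and (\ref{oldCR}) is not attainable.
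\end{example}

\begin{example}[Many factors]\label{groups}
Fix $0<c<1$. Let $G:=\lceil k^{1+c}\rceil$, $D:=\lceil k^{1-c}/(\ell_0\ell')\rceil$ and $N:=GD$. Divide $\x_2,\ldots,\x_{N+1}$ into $G$ groups of size $D$. Give them correlation $1/2$ within a group and $-1/(2G-2)$ between groups, independently of $z_1$. Let
$$\x_1:=N^{-1/2}\sum_{j=2}^{N+1}\x_j+z_1/\sqrt2 .$$
Then $v=1$ is attainable. But for every $M$ both $U(\ell'/(Mk))$ and $U_\varphi(M)$ tend to $\Theta_{1,1}=2$. So $\ell_-$ cannot be replaced by $\ell'$ in Theorem \ref{lasso}(a). Only $G-1\le k^{1+c}$ eigenvalues exceed $2$, so the exponent $1-c$ in Theorem \ref{factor}(b) cannot be raised above one.
\end{example}

\section{Conclusion}\label{conclusion}

For known $\Sigma$, and whenever $\beta$ can be estimated consistently, the efficient estimator of $\beta_1$ is a debiased estimator with a non-random direction. The admissible directions are exactly those for which ${\rm e}_1-\Sigma u$ is negligible. For $\ell_1$-balls and approximate factor models the best direction solves an explicit convex program. For a general $\Sigma$ and $r<1$ our efficient estimator uses a minimax estimator of $a^T\beta$ as an ingredient, and we do not claim that it can be computed quickly. The lower bounds remain valid when $\Sigma$ is unknown; we have not studied attainability in that case.

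\section{Proofs}\label{proofs}

The facts (G1)--(G4) and Lemma \ref{interpolation} are stated in Section \ref{tools}.

\subsection{Proofs for Section \ref{general}}

{\bf Proof of Lemma \ref{direction}.} If $c^T\Theta c=O(1)$, then
\begin{equation}\label{tilde}
\sqrt n\,c^T(\tilde\beta-\beta)=S_c+o_\PP(1)\quad\mbox{uniformly}.
\end{equation}
Indeed, the remainder is $\frac12\sqrt n\,c^T\Theta(2X_I^TX_I/n-\Sigma)(\beta-\hat\beta_{II})$ plus the same term with the halves exchanged. Given the second half, this term has mean zero and variance at most $c^T\Theta c\,\|\hat\beta_{II}-\beta\|_\Sigma^2$. Apply (\ref{tilde}) with $c=\Sigma u$. Since $\beta_1=u^T\Sigma\beta+a^T\beta$, the relation $\hat b_1=u^T\Sigma\tilde\beta+\hat L$ gives both implications. \qed

For a statistic $W=W(X,Y)$ we write $W_\beta:=W(X,X\beta+\epsilon)$. All the $W_\beta$ are functions of the same pair $(X,\epsilon)$. Let $S:=S_{{\rm e}_1}$. We call $W$ \emph{symmetric} if $W(X,-Y)=-W(X,Y)$ and $W(OX,OY)=W(X,Y)$ for all signed permutation matrices $O$.

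\begin{lemma}\label{invariance}
Let $v$ be attainable. Fix $M$, $K\ge1$ and $\delta>0$. There is a symmetric statistic $W$ with $|W|\le K$ such that
$$\|S-W_0\|^2\le v+36\Theta_{1,1}^2/K^2+\delta^2+o(1),\qquad \sup_{\beta\in\B_M}\|W_\beta-W_0\|\le4\delta .$$
\end{lemma}

{\bf Proof.} Let $\mathcal W$ be the set of statistics bounded by $K$, and
$$r_m:=\inf_{W\in\mathcal W}\sup_{b\in\B_{mM}}\|S-W_b\|^2 .$$
The $r_m$ increase with $m$. Taking $W=0$ shows that they lie in $[0,\Theta_{1,1}]$.

\emph{Step 1.} For fixed $m$ we claim that
\begin{equation}\label{rm}
r_m\le v+36\Theta_{1,1}^2/K^2+o(1).
\end{equation}
By attainability there is a $T$ such that $D:=\sqrt n(T-\beta_1)$ has $\E\min(D^2,4K^2)\le v+o(1)$ uniformly on $\B_{mM}$. Let $W:=\clip(\sqrt n(\tilde\beta_1-T))$. By (\ref{tilde}), $\|W_\beta-\clip(S-D)\|\to0$ uniformly. Now $|S-\clip(S-D)|$ is at most $\min(|D|,2K)$ if $|S|\le K$, and at most $2|S|$ otherwise. Also $4\E S^2{\bf 1}\{|S|>K\}\le4\E S^4/K^2$. This gives (\ref{rm}), after averaging $W$ over any randomization in $T$.

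\emph{Step 2.} Fix an integer $m_0>\sup_n\Theta_{1,1}/\delta^2$. For some $m\le m_0$ we have $r_{m+1}-r_m\le\delta^2$. Choose $W\in\mathcal W$ with
$$\sup_{b\in\B_{(m+1)M}}\|S-W_b\|^2\le r_{m+1}+\delta^2 .$$
The laws of $(X,Y)$ are mutually absolutely continuous. We can therefore view $\mathcal W$ as a weak$^*$ compact convex subset of $L_\infty$, on which each map $W'\mapsto\|S-W'_b\|^2$ is convex and lower semi-continuous. By Fan's minimax theorem \cite{Fan}, $r_m$ is the supremum of the Bayes risks of finitely supported priors on $\B_{mM}$. So there is such a prior $\pi$ with
$$\int\|S-W'_b\|^2\,d\pi(b)\ge r_m-\delta^2\quad\mbox{for all }W'\in\mathcal W .$$
For $\beta\in\B_M$ take $W'(X,Y):=\frac12W(X,Y)+\frac12W(X,Y+X\beta)$. Both $b$ and $b+\beta$ lie in $\B_{(m+1)M}$. The parallelogram law gives
$$\frac14\int\|W_{b+\beta}-W_b\|^2d\pi(b)\le(r_{m+1}+\delta^2)-(r_m-\delta^2)\le3\delta^2 .$$
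Hence $\bar W(X,Y):=\int W(X,Y+Xb)\,d\pi(b)$ satisfies $\|\bar W_\beta-\bar W_0\|\le4\delta$ and $\|S-\bar W_0\|^2\le r_{m_0+1}+\delta^2$.

\emph{Step 3.} These two inequalities are convex in $\bar W$. They are preserved if $\bar W(X,Y)$ is replaced by $\bar W(OX,OY)$ or by $-\bar W(X,-Y)$, since $\B_M=-\B_M$. Averaging over these operations makes $\bar W$ symmetric. \qed

\begin{lemma}\label{linearization}
Let $W$ be symmetric with $|W|\le K$ and $\sup_{\beta\in\B_M}\|W_\beta-W_0\|\le4\delta$. There is a vector $a$ such that, for all $0<\rho\le1/2$,
$$({\rm e}_1-a)^T\Theta({\rm e}_1-a)\le\|S-W_0\|^2,\qquad \Delta_M(a)\le CK\rho+4\delta/\rho^3 ,$$
where $C$ is universal.
\end{lemma}

{\bf Proof.} Expand $W_0$ in Hermite polynomials of $(X\Sigma^{-1/2},\epsilon)$. By symmetry $W_0$ is odd in $X$ and odd in $\epsilon$, so only terms of odd degree in each occur. The part of degree one in each has the form $\sum_{i,i'}\epsilon_{i'}X_{i\cdot}b_{i,i'}$. Invariance under sign changes of rows gives $b_{i,i'}=0$ for $i\ne i'$. Invariance under permutations makes the $b_{i,i}$ equal. Thus for some $a$,
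$$W_0=S_a+W^\perp ,$$
where $W^\perp$ has only terms of total degree at least four. By orthogonality $a^T\Theta a\le K^2$, $\|W^\perp\|\le K$ and $\|S-S_a\|\le\|S-W_0\|$. The last inequality is the first claim.

Let $\beta\in\B_M$ with $t:=\|\beta\|_\Sigma\le1$. Draw an independent copy $(X'',\epsilon'')$ of $(X,\epsilon)$ and put
$$X':=\rho X+\sqrt{1-\rho^2}X'',\qquad Y':=\rho^2Y+\tau\epsilon'',\qquad \tau^2:=1-\rho^4-\rho^4(1-\rho^2)t^2 .$$
Then $Y'=X'(\rho^3\beta)+\epsilon'$ with
$$\epsilon'=\rho^2(X-\rho X')\beta+\rho^2\epsilon+\tau\epsilon'' .$$
The matrix $X-\rho X'$ is independent of $X'$ and its rows have covariance $(1-\rho^2)\Sigma$. Hence $(X',\epsilon')$ has the law of $(X,\epsilon)$.

The number $\tau$ is unknown. Let $\hat t^2$ be the projection of $\|Y\|_2^2/n-1$ on $[0,1]$, so that $\E|\hat t^2-t^2|\le C/\sqrt n$. Define $\hat\tau$ and $\hat Y'$ as above, with $\hat t$ in place of $t$. Consider the statistics
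$$\tilde W:=\rho^{-3}\E[W(X',\hat Y')\mid X,Y],\qquad \hat L:=a^T\Theta X^TY/n-\tilde W/\sqrt n .$$
We make three replacements in $\tilde W$ and bound their costs in $L_1$.

First replace $\hat Y'$ by $Y'$. By (G1) this costs at most $\rho^{-3}\cdot CK\sqrt n\,\rho^4\,\E|\hat t^2-t^2|\le CK\rho$.

Next replace $W(X',Y')$ by $W(X',\epsilon')$. As $\rho^3\beta\in\B_M$, this costs at most $4\delta/\rho^3$.

Finally drop $W^\perp(X',\epsilon')$. We have
$$\E[X'\mid X,\epsilon]=\rho X,\qquad \E[\epsilon'\mid X,\epsilon]=\rho^2\epsilon+\rho^2(1-\rho^2)X\beta .$$
In standardized coordinates this linear map has norm at most $\rho+\sqrt2\rho^2\le2\rho$. By (G2) the cost is at most $\rho^{-3}(2\rho)^4K=16K\rho$.

What remains is $\rho^{-3}a^T\Theta\,\E[X'^T\epsilon'\mid X,Y]/\sqrt n$. Use $X'^T\epsilon'=X'^TY'-\rho^3X'^TX'\beta$ together with
$$\E[X'^TY'\mid X,Y]=\rho^3X^TY,\qquad \E[X'^TX'\mid X,Y]=n\Sigma+n\rho^2(\hat\Sigma-\Sigma).$$
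The remaining term then equals
$$a^T\Theta X^TY/\sqrt n-\sqrt n\,a^T\beta-\rho^2\sqrt n\,a^T\Theta(\hat\Sigma-\Sigma)\beta .$$
The last summand has $L_2$-norm at most $\sqrt2K\rho^2$. Altogether $\sqrt n\,\E|\hat L-a^T\beta|\le CK\rho+4\delta/\rho^3$. \qed

The definition of $\Delta_M$ involves only bounded $\beta$. Centering at a pilot estimator removes this restriction, but it uses half of the observations. The next proof regenerates them.

\begin{lemma}\label{global}
If $\Delta_M(a)\to0$ for every $M$, then $a$ is negligible.
\end{lemma}

{\bf Proof.} By the diagonal argument it suffices to treat one $M$. Let $\bar\beta$ be a point of $\B_M$ nearest to $\hat\beta_I$ in $\|\cdot\|_\Sigma$, up to $1/n$. For $\beta\in\B_M$ the vector $\theta:=\beta-\bar\beta$ lies in $\B_{2M}$, and $t:=\|\theta\|_\Sigma=o_\PP(1)$ uniformly. Condition on the first half and suppose $0<t\le1$; the case $t=0$ needs no coupling below.

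The pair $(X_{II},Y_{II}-X_{II}\bar\beta)$ is a sample of size $n/2$ with coefficient vector $\theta$. Append $n/2$ simulated rows with coefficient vector zero. Multiply the result from the left by a Haar distributed orthogonal matrix. We obtain
$$\tilde Y=Q\tilde X\theta+\tilde\epsilon ,$$
where $(\tilde X,\tilde\epsilon)$ has the law of $(X,\epsilon)$ and $Q$ is an independent uniformly distributed projection of rank $n/2$.

Put $w:=\tilde X\theta$, so that $\|w\|_2=t\chi_n$, and $w^\circ:=w/\|w\|_2$. As $2Q-I$ is orthogonal,
$$(2Q-I)w=\|w\|_2\big(\zeta w^\circ+\sqrt{1-\zeta^2}\,\vartheta\big).$$
Given $\tilde X$, the vector $\vartheta$ is uniform on the unit sphere orthogonal to $w^\circ$, and $(1+\zeta)/2$ has the ${\rm Beta}(n/4,n/4)$ law. So $\E\zeta^2=2/(n+2)$. Let $g:=g_1w^\circ+\chi_{n-1}\vartheta$, with $g_1\sim\N(0,1)$ and $\chi_{n-1}$ drawn independently. Then $g$ is standard normal and independent of $(\tilde X,\tilde\epsilon)$, and
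$$\E\|(2Q-I)w-tg\|_2\le t\,\E\big(2\chi_n|\zeta|+|g_1|+|\chi_n-\chi_{n-1}|\big)\le Ct .$$
By (G1), the law of $(\tilde X,\tilde Y)$ is within $Ct$ in total variation of that of $(\tilde X,\ \tilde X\theta/2+tg/2+\tilde\epsilon)$. We continue under the latter law. It is a regression with coefficient vector $\theta/2$ and noise variance $1+t^2/4$.

Let $\hat L$ have maximal risk at most $\delta_n\to0$ in the definition of $\Delta_{2M}(a)$, with $\delta_n>0$, and put $\rho:=\sqrt{\delta_n}$. Let $\hat t^2$ be the projection of $2(\|\tilde Y\|_2^2/n-1)$ on $[0,1]$, so that $\E|\hat t^2-t^2|\le C/\sqrt n$. With fresh standard normal $\epsilon''$, define
$$Y^*:=\rho\tilde Y+\big(1-\rho^2(1+\hat t^2/4)\big)^{1/2}\epsilon'' .$$
By (G1), $(\tilde X,Y^*)$ is within $C\rho^2$ of a sample of size $n$ with coefficient vector $\rho\theta/2$ and noise variance one. For such a sample, $2\hat L/\rho$ estimates $a^T\theta$ with mean absolute error at most $2\rho/\sqrt n$. Hence
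$$a^T\bar\beta+2\hat L(\tilde X,Y^*)/\rho=a^T\beta+o_\PP(1/\sqrt n)$$
uniformly on $\B_M$. \qed

{\bf Proof of Theorem \ref{main}.} (a) $\Rightarrow$ (b). Combine Lemmas \ref{invariance} and \ref{linearization}, and take $u=\Theta({\rm e}_1-a)$. This gives
$$V(M)\le v+36\Theta_{1,1}^2/K^2+\delta^2+2M(CK\rho+4\delta/\rho^3)+o(1).$$
Choose $K$ large, then $\rho$ small, then $\delta$ small.

(b) $\Rightarrow$ (c). Take $M_n\to\infty$ with $V(M_n)\le v+o(1)$, and let $u$ be the minimizer in $V(M_n)$. Then $u^T\Sigma u\le v+o(1)$ and $\Delta_{M_n}({\rm e}_1-\Sigma u)\le\Theta_{1,1}/M_n\to0$. Since $\Delta_M$ increases with $M$, Lemma \ref{global} applies.

(c) $\Rightarrow$ (d) is Lemma \ref{direction}.

(d) $\Rightarrow$ (a). The function $z\mapsto\min(z^2,M)$ is bounded and Lipschitz. So the maximal risk of $\hat b_1$ is at most $\E S_{\Sigma u}^2+o(1)=u^T\Sigma u+o(1)$. \qed

\subsection{Proofs for Section \ref{closed}: upper bounds}

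\begin{lemma}\label{sequence}
Suppose that a function $F$ satisfies $F(Z)-a^Th=o_\PP(1)$ for $Z\sim\N(h,\Theta)$, uniformly in $\|h\|_r^r\le Mk$ for every $M$. Then $a$ is negligible, with $\hat L=F(Z)/\hat\kappa$ and $Z$ as in {\rm(\ref{check})}.
\end{lemma}

{\bf Proof.} Put $\theta:=\beta-\hat\beta_I$, $t:=\|\theta\|_\Sigma$ and $\kappa:=\|\hat e\|_2/(1+t^2)$. Given the first half, the entries of $\hat e$ are independent $\N(0,1+t^2)$. So uniformly $\hat\kappa/\sqrt n\to1/\sqrt2$ in probability and $\kappa-\hat\kappa=O_\PP(1)$. Conditioning also on $\hat e$ gives
$$Z\sim\N\Big(\hat\kappa\beta+(\kappa-\hat\kappa)\theta,\ \Theta-\frac{\theta\theta^T}{1+t^2}\Big).$$
By (G1), applied to $\Sigma^{1/2}Z$, this law is within $C(|\kappa-\hat\kappa|t+t^2)=o_\PP(1)$ of $\N(\hat\kappa\beta,\Theta)$. Finally $\|\hat\kappa\beta\|_r^r\le Mk$ for $\beta\in\B_M$ once $\hat\kappa\le\sqrt n$. \qed

{\bf Proof of Lemma \ref{threshold}.} Let $F(z):=\sum_ja_j{\rm soft}_{\tau_j}(z_j)$ and $Z\sim\N(h,\Theta)$ with $\|h\|_r^r\le Mk$. The map $z\mapsto z-{\rm soft}_\tau(z)$ is odd, $1$-Lipschitz and bounded by $\tau$. Therefore
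$$|\E F(Z)-a^Th|\le\sum_j|a_j|\min(|h_j|,\tau_j)\le Mk\max_j|a_j|\tau_j^{1-r}\to0 .$$
At most $Mk$ coordinates have $|h_j|>1$. By (G3) and the Gaussian tail bound,
$$\Lambda_{\min}^2{\rm var}\,F(Z)\le\sum_ja_j^2\,\PP(|Z_j|>\tau_j)\le Mk\|a\|_\infty^2+2\sum_ja_j^2e^{-\Lambda_{\min}^2\tau_j^2/8}\to0 .$$
Now apply Lemma \ref{sequence}. \qed

{\bf Proof of Theorem \ref{lasso}(b).} Take $M_n\to\infty$ with $U(1/(M_nk\ell))\le v+o(1)$. Let $u$ be the minimizer and $a:={\rm e}_1-\Sigma u$. Then $\|a\|_\infty\le1/(M_nk\ell)$ and $\|a\|_2^2\le\Lambda\,a^T\Theta a=O(\Lambda)$. Take $\tau_j^2:=8M_n\log(e+\Lambda)/\Lambda_{\min}^2$. The two quantities in Lemma \ref{threshold} are $O(M_n^{\alpha-1})$ and $O((e+\Lambda)^{1-M_n})$. So $a$ is negligible and Theorem \ref{main} applies. \qed

Let $h$ be the maximizer in the dual form of $U(\lambda)$. The KKT conditions give
\begin{equation}\label{kkt}
U(\lambda)=h^T\Sigma h=h_1-\lambda\|h\|_1,\qquad\mbox{hence}\qquad \lambda\|h\|_1\le h_1\le\Theta_{1,1}.
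\end{equation}

{\bf Proof of Corollary \ref{ell1}.} We show that $U(1/(Mk))$ is at most (\ref{oldCR}) with $M$ replaced by $\Theta_{1,1}M$. As (\ref{oldCR}) is at least one, we may assume $U(1/(Mk))>1$. Then $h_1>1$ in (\ref{kkt}). The vector $c:=-h_{-1}/h_1$ has $\|c\|_1\le\Theta_{1,1}Mk$ and $1/\E(\x_1-\x_{-1}c)^2=h_1^2/h^T\Sigma h\ge U(1/(Mk))$. \qed

{\bf Proof of Theorem \ref{factor}(a).} Take $M_n\to\infty$ with $U_\varphi(M_n)\le v+o(1)$. Let $u$ be the maximizer, $a:={\rm e}_1-\Sigma u$ and $g_j:=\log(e+1/(k|u_j|))$. The first order conditions say that $a_j=0$ if $u_j=0$, and otherwise
$$a_j=\frac{{\rm sign}(u_j)}{M_nk\,g_j^\alpha}.$$
Since $x\varphi'(x)\ge\varphi(x)$,
$$U_\varphi(M_n)=u^T\Sigma u+2\Big(a^Tu-\frac1{M_nk^2}\sum_j\varphi(k|u_j|)\Big)\ge u^T\Sigma u .$$
Take $\tau_j^2:=8g_j/\Lambda_{\min}^2$. Then $k|a_j|\tau_j^{1-r}=O(1/M_n)$. Moreover $e^{-g_j}\le k|u_j|$ and $a^Tu=u_1-u^T\Sigma u\le\Theta_{1,1}$, so
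$$\sum_ja_j^2e^{-g_j}\le\sum_jka_j^2|u_j|\le a^Tu/M_n\to0 .$$
Lemma \ref{threshold} and Theorem \ref{main} finish the proof. \qed

\subsection{Proofs for Section \ref{closed}: lower bounds}

Call $h$ \emph{tangent} if $\|h\|_\Sigma=O(1)$ and $a^Th\to0$ for every negligible $a$ with $a^T\Theta a=O(1)$. Sums of tangent vectors are tangent, and so is any $h$ with $\|h\|_\Sigma\to0$. If $v$ is attainable and $h$ is tangent, then the vector $u$ of Theorem \ref{main}(c) gives
\begin{equation}\label{CR}
v+o(1)\ge u^T\Sigma u\ge2u^T\Sigma h-h^T\Sigma h=2h_1-h^T\Sigma h-o(1).
\end{equation}

Let $\nu$ be a finitely supported signed measure on $\R^p$ which is odd, that is, $\nu\{-y\}=-\nu\{y\}$. For $0\le t\le1$ let $b_t:=\sum_y\Pi_t(y)\,y$, where the $\Pi_t(y)$ are independent Poisson variables with means $|\nu|\{y\}+t\nu\{y\}$. Note that $\E\|b_t\|_r^r\le2\int\|y\|_r^r\,d|\nu|$. Put
$$I(\nu):=\sum_{q\ge3}\frac1{q!}\,\E\iint(y^T\hat\Sigma y')^q\,d\nu(y)\,d\nu(y').$$
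Each double integral equals $\|\int(Xy/\sqrt n)^{\otimes q}d\nu\|_2^2\ge0$, and it vanishes for even $q$.

\begin{lemma}\label{tangent}
Let $h:=\int y\,d\nu$. If $\|h\|_\Sigma=O(1)$, $\sup_t\E\|b_t\|_r^r=O(k)$ and $I(\nu)=O(1)$, then $h$ is tangent. In particular every $h$ with $\|h\|_\Sigma=O(1)$ and $\|h\|_r^r=O(k)$ is tangent.
\end{lemma}

{\bf Proof.} Let $a$ be negligible with $a^T\Theta a=O(1)$. Fix $K\ge1$ and let $W:=\clip(\sqrt n(a^T\tilde\beta-\hat L))$, averaged over any randomization. By (\ref{tilde}), $\|W_\beta-\clip(S_a)\|\to0$ uniformly. For $b\in\R^p$ define
$$H(b):=\E W_{b/\sqrt n},\qquad \dot H(b):=\E[W_{b/\sqrt n}\,S_{\Sigma h}].$$
Both are bounded by $CK$. We have $\E\,\clip(S_a)=0$, $\|S_a-\clip(S_a)\|\le C/K$ and $\E S_aS_{\Sigma h}=a^Th$. So uniformly in $\|b\|_r^r\le Mk$,
\begin{equation}\label{onmodel}
H(b)=o(1),\qquad |\dot H(b)-a^Th|\le C/K+o(1).
\end{equation}

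A change of measure gives $H(b+y)=\E[W_{b/\sqrt n}\,\mathcal E_y]$ with $\mathcal E_y:=\exp(S_{\Sigma y}-y^T\hat\Sigma y/2)$. Further $\E[\mathcal E_y\mathcal E_{y'}\mid X]=\exp(y^T\hat\Sigma y')$ and $\E[\mathcal E_yS_{\Sigma h}\mid X]=y^T\hat\Sigma h$. It follows that $\|\int\mathcal E_y\,d\nu-S_{\Sigma h}\|^2=I(\nu)$. Thus for every $b$,
\begin{equation}\label{difference}
\Big|\int H(b+y)\,d\nu(y)-\dot H(b)\Big|\le K\sqrt{I(\nu)} .
\end{equation}

Let $1/\rho$ be a positive integer. Replace $\nu$ by $1/\rho$ times its image under $y\mapsto\rho y$. This leaves $h$ unchanged. Now $I(\nu)\le C\rho^4$. Also $\E\|b_t\|_r^r\le Ck/\rho$, because the new $b_t$ is $\rho$ times a sum of $1/\rho$ copies of the old one. Differentiating the Poisson probabilities and using $\int d\nu=0$ gives
$$\frac d{dt}\E H(b_t)=\E\int H(b_t+y)\,d\nu(y).$$
By (\ref{difference}),
$$\Big|\E H(b_1)-\E H(b_0)-\int_0^1\E\dot H(b_t)\,dt\Big|\le CK\rho^2 .$$
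Markov's inequality gives $\PP(\|b_t\|_r^r>Mk)\le C/(\rho M)$. Together with (\ref{onmodel}) this yields
$$\limsup_n|a^Th|\le C/K+CK\rho^2+CK/(\rho M).$$
Let $M\to\infty$, then $\rho\to0$, then $K\to\infty$.

For the last statement take $\nu=(\delta_h-\delta_{-h})/2$, for which $I(\nu)\le\E\exp(h^T\hat\Sigma h)=O(1)$. \qed

{\bf Proof of Theorem \ref{lasso}(a).} Let $h$ be as in (\ref{kkt}) with $\lambda=\ell_-/(Mk)$. Then $\|h\|_\Sigma=O(1)$, $\|h\|_1=O(k/\ell_-)$ and $2h_1-h^T\Sigma h\ge U(\lambda)$. By (\ref{CR}) it suffices to show that $h$ is tangent. For $r=1$ this is the last statement of Lemma \ref{tangent}.

Let $r<1$ and $\Lambda_-:=\min(\Lambda,k^2)$. Let $m$ be the smallest odd integer that is at least $2\log(e+\Lambda_-)$, and $\mu^2:=m/(2e^2)$. Let $\nu$ be the sum over $j$ of $h_j$ times the image of the measure $\nu_{m,\mu}$ of Lemma \ref{interpolation} under $x\mapsto x{\rm e}_j$. Then $\int y\,d\nu=h$ and
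$$\int\|y\|_r^r\,d|\nu|\le C\|h\|_1(m/\mu)^{1-r}\le C\|h\|_1m^\alpha=O(k).$$
For $i\ge1$, Schur's inequality $\|\Sigma^{\circ i}\|_{\rm op}\le\Lambda$ gives
$$h^T\Sigma^{\circ i}h\le\min(\Lambda\|h\|_2^2,\|h\|_1^2)\le C\Lambda_- .$$
By (G4), $\E h^T\hat\Sigma^{\circ q}h\le C\Lambda_-P_q(1)$ for odd $q$. The $q$-th moment of $\nu_{m,\mu}$ vanishes for $2\le q\le m$ and is at most $C\sqrt m\,\mu^q$ in absolute value otherwise. As $m=O(\log n)$, (G4) gives
$$I(\nu)\le Cm\Lambda_-\sum_{q>m}\frac{\mu^{2q}P_q(1)}{q!}\le Cm\Lambda_-e^{-2m}\sum_{q\ge0}\frac{(m/2)^qP_q(1)}{q!}\le Cm\Lambda_-e^{-m}=O(1).$$
So Lemma \ref{tangent} applies. \qed

{\bf Proof of Theorem \ref{factor}(b).} Let $h$ be the maximizer in $U_\varphi(M)$. Then $\|h\|_\Sigma=O(1)$, $\sum_j\varphi(k|h_j|)=O(k^2)$ and $2h_1-h^T\Sigma h\ge U_\varphi(M)$. Again it suffices to show that $h$ is tangent. If $p\le k$, then $\|h\|_r^r=O(k)$ and we are done. So let $p>k$.

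\emph{Step 1: the size of $h$.} The entries with $k|h_j|\le1/p$ form a vector whose $\ell_1$-norm, and hence $\|\cdot\|_\Sigma$-norm, is at most $1/k$. That vector is tangent, so we may set these entries to zero. On the support of $h$ let
$$g_j:=\log(e+1/(k|h_j|))\in[1,\bar g],\qquad \bar g:=\log(e+p).$$
Since $\varphi(x)\ge\frac x4\log^{-\alpha}(e+1/x)$,
\begin{equation}\label{size}
\sum_j|h_j|g_j^{-\alpha}=O(k),\qquad \|h\|_1^2=O(k^3),\qquad \sum_jh_j^2e^{g_j/2}=O(1).
\end{equation}
For the last bound, the terms with $k|h_j|\ge1$ add up to at most $2\|h\|_2^2$. For the other terms $k|h_j|e^{g_j}\le4$, so that $h_j^2e^{g_j/2}\le C|h_j|g_j^{-\alpha}/k$.

\emph{Step 2: removing the factors.} By the spectral decomposition there is a $p\times d$ matrix $F$, with rows $f_j^T$, such that $FF^T\preceq\Sigma\preceq C_0(I+FF^T)$. Choose a set $J$ of $\lfloor k\rfloor$ indices that maximizes $\det A$, where $A:=I+F_J^TF_J$. Some $i\in J$ has $l_i:=f_i^TA^{-1}f_i\le d/|J|$. Exchanging $i$ for $j\notin J$ multiplies $\det A$ by at least $(1-l_i)(1+f_j^TA^{-1}f_j)$. By maximality, for large $n$,
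$$f_j^TA^{-1}f_j\le\eta:=2d/|J|\le1,\qquad j\notin J .$$
So the entries of the positive semi-definite matrix $\Gamma:=F_{-J}A^{-1}F_{-J}^T$ are at most $\eta$ in absolute value.

For $j\notin J$ let $w_j\in\R^p$ equal ${\rm e}_j$ outside $J$ and $-F_JA^{-1}f_j$ on $J$. Then $F^Tw_j=A^{-1}f_j$ and $\|(w_j)_J\|_2^2\le\eta$. The matrix $\Sigma':=(w_j^T\Sigma w_l)_{j,l\notin J}$ satisfies
\begin{equation}\label{residual}
\Sigma'\preceq C_0\big(I+F_{-J}A^{-1}(A-I)A^{-1}F_{-J}^T+F_{-J}A^{-2}F_{-J}^T\big)=C_0(I+\Gamma).
\end{equation}
Let $h':=\sum_{j\notin J}h_jw_j$ and $z:=A^{-1}F_{-J}^Th_{-J}=A^{-1}(F^Th-F_J^Th_J)$. Then
$$\|h'_J\|_2^2+\|F^Th'\|_2^2=z^TAz\le(\|h\|_\Sigma+\|h\|_2)^2=O(1).$$
Hence $\|h'\|_2$ and $\|h'\|_\Sigma$ are bounded. The vector $h-h'$ is supported on $J$, so $\|h-h'\|_r^r=O(k)$ and it is tangent. It remains to treat $h'$.

\emph{Step 3: the prior.} Fix an odd $m\ge6/c$. Put $C_1:=2C_0$ and $\mu_j^2:=g_j/(4C_1)$. Let $\nu$ be the sum, over $j\notin J$ in the support of $h$, of $h_j$ times the image of $\nu_{m,\mu_j}$ under $x\mapsto xw_j$. Then $\int y\,d\nu=h'$. By (\ref{size}),
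$$\E\|(b_t)_{-J}\|_r^r\le C\sum_j|h_j|\mu_j^{r-1}=O(k).$$
On $J$ we have $\E(b_t)_J=th'_J$, and
$$\E\|(b_t)_J\|_2^2\le\|h'_J\|_2^2+C\eta\sum_j|h_j|\mu_j\le O(1)+C\eta\bar gk=O(k).$$
By H\"older's inequality $\E\|(b_t)_J\|_r^r=O(k)$ as well.

\emph{Step 4: the bound on $I(\nu)$.} Let $\hat\Sigma':=(w_j^T\hat\Sigma w_l)$ and $c_{q,j}:=h_j\int x^q\,d\nu_{m,\mu_j}$. Then $c_q=0$ for $2\le q\le m$ and for even $q$, and $|c_{q,j}|\le C|h_j|\mu_j^q$. Entry-wise powers respect the order of positive semi-definite matrices. So (\ref{residual}) gives, for $i\ge1$ and any vector $y$,
$$y^T\Sigma'^{\circ i}y\le C_0^i\big(2^i\|y\|_2^2+\eta^i\|y\|_1^2\big).$$
The diagonal entries of $\Sigma'$ are at most $C_1$. By (G4), for odd $q$,
$$\E\,c_q^T\hat\Sigma'^{\circ q}c_q\le C_1^q\big(P_q(1)\|c_q\|_2^2+P_q(\eta)\|c_q\|_1^2\big).$$
Put $T:=\min(1/\eta,\sqrt n)$. The assumption $d\log^2p\le k^{1-c}$ and $k\le n$ give $\bar g/T=O(k^{-c/2})$. Dividing by $q!$, summing over $q>m$ and using (G4), we get
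$$I(\nu)\le C\sum_jh_j^2e^{g_j/2}+C\|h\|_1^2\Big(\frac{\bar g}T\Big)^m\sum_{q\ge0}\frac{T^qP_q(\eta)}{q!}.$$
The last sum is at most $(1-3/n)^{-n/2}$. So $I(\nu)=O(1)$ by (\ref{size}) and the choice of $m$. Lemma \ref{tangent} shows that $h'$ is tangent. \qed

\subsection{Proofs for the examples}

{\bf Proof for Example \ref{onefactor}.} The matrix $\Sigma$ is a diagonal matrix, with entries in $[1/2,1]$ eventually, plus a matrix of rank one. So Theorem \ref{factor}(b) applies with $d=1$, and $\Lambda\asymp N/R^2$. Let $h_1:=2$ and $h_j:=-\sqrt2R/N$ for $2\le j\le N+1$, the other entries being zero. The factor cancels in $\x h$, and $h^T\Sigma h=2+O(R^2/N)$. Since $k|h_j|\le1/k$ eventually for $j\ge2$,
$$\sum_j\varphi(k|h_j|)\le2k+\sqrt2\,kR/\ell_0=O(k^2).$$
Hence $U_\varphi(M)\ge2-C/M-o(1)$, and every attainable $v$ is at least $2-o(1)$.

Next, $|\Sigma_{1,j}|\le1/R$ for $j\ge2$. So $u={\rm e}_1$ is feasible in $U(\lambda)$ for $\lambda\ge1/R$, which gives $U(1/(Mk\ell'))\le1$ eventually. A minimizer $c$ in (\ref{oldCR}) has $\|c\|_2=O(1)$, and thus $\|c\|_1\le\|c\|_r^r+\|c\|_2^2=O(k)$. Therefore $1\ge\E(\x_1-\x_{-1}c)^2\ge1-2\|c\|_1/R\to1$. \qed

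{\bf Proof for Example \ref{groups}.} The covariance matrix of $\x_2,\ldots,\x_{N+1}$ has eigenvalue $\frac12+\frac{DG}{2(G-1)}$ on the vectors that are constant within groups and sum to zero. On their orthogonal complement, which contains the constant vector, it has eigenvalue $1/2$. The variable $\x_1$ and the normalized sum of these $N$ variables have variances $1$ and $1/2$ and covariance $1/2$. This gives the claims on the spectrum, with $\Lambda\asymp D$. Also $\Theta_{1,1}=2$ and
$$\|\Theta{\rm e}_1\|_1=2(1+\sqrt N)\asymp k/\sqrt{\ell_0\ell'} .$$
Insert $h=\Theta{\rm e}_1$ in the two maximization problems and use $\varphi(x)\le x$. This shows that $U(\ell'/(Mk))\to2$ and $U_\varphi(M)\to2$.

Take $u={\rm e}_1$, so that $u^T\Sigma u=1$ and $a^Th=-\frac12N^{-1/2}\sum_{j=2}^{N+1}h_j$. We show that $a$ is negligible, using Lemma \ref{sequence}. Let $Z\sim\N(h,\Theta)$ with $\|h\|_r^r\le Mk$. Write $Z^g$ and $h^g$ for the sums over group $g$, so that $\sum_g|h^g|^r\le Mk$. The block of $\Theta$ belonging to the $N$ grouped variables is the inverse of their covariance matrix plus $2{\bf 11}^T/N$. Hence
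$${\rm cov}(Z^g,Z^{g'})=\sigma^2{\bf 1}\{g=g'\}+\frac{4D-\sigma^2}G,\qquad \sigma^2:=\frac{2D}{1+DG/(G-1)}\le2 .$$
So we may write $Z^g=h^g+\sigma\xi_g+\zeta$, with independent standard normal $\xi_g$ and an independent centred normal $\zeta$ of variance at most $4D/G$. Put $\omega^2:=\frac{1-c}4\log k$ and
$$F(Z):=N^{-1/2}\sum_g\Big(Z^g-e^{\sigma^2\omega^2/2}\,\frac{\sin(\omega Z^g)}\omega\Big).$$
Given $\zeta$, its variance is $O(e^{2\omega^2}/D)=o(1)$. Its conditional bias for $N^{-1/2}\sum_gh^g$ is
$$N^{-1/2}\sum_g\Big(\zeta-\frac{\sin(\omega(h^g+\zeta))}\omega\Big).$$
In absolute value this is at most
$$\frac{G\omega^2|\zeta|^3+\sum_g\min(|h^g|,2/\omega)}{\sqrt N}\le O_\PP\Big(\frac{\omega^2D}G\Big)+\frac{2Mk\omega^{r-1}}{\sqrt N}.$$
The first term tends to zero, and the second is $O(\sqrt{\ell'/\ell_0})=o(1)$. Thus Lemma \ref{sequence} applies to $-F/2$, and $v=1$ is attainable by Theorem \ref{main}. \qed

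\section{Gaussian facts and an interpolation formula}\label{tools}

The following four facts are standard.

(G1) By Pinsker's inequality, the total variation distance between $\N_n(b,I)$ and $\N_n(b',I)$ is at most $\|b-b'\|_2$. For $\sigma^2,\sigma'^2\in[1/2,1]$, the distance between $\N_n(0,\sigma^2I)$ and $\N_n(0,\sigma'^2I)$ is at most $C\sqrt n|\sigma^2-\sigma'^2|$.

(G2) Let $\xi$ and $\xi'$ be jointly Gaussian standard vectors with $\E[\xi'\mid\xi]=A\xi$ and $\|A\|_{\rm op}\le\varrho\le1$. If $F\in L_2$ has no Hermite terms of degree less than $q$, then $\|\E[F(\xi')\mid\xi]\|\le\varrho^q\|F(\xi')\|$. See \cite[Chapter 4]{Janson}.

(G3) For $Z\sim\N(h,\Theta)$ and Lipschitz $F$, the Poincar\'e inequality reads ${\rm var}\,F(Z)\le\E\,\nabla F(Z)^T\Theta\nabla F(Z)$.

(G4) Let $\hat\Sigma'$ be the Gram matrix of $n$ independent $\N(0,\Sigma')$ rows, divided by $n$, and let $\sigma_j^2:=\Sigma'_{j,j}$. Then
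$$\E(\hat\Sigma'_{j,l})^q=(\sigma_j\sigma_l)^qP_q\big(\Sigma'_{j,l}/(\sigma_j\sigma_l)\big),$$
where the polynomials $P_q$, of degree at most $q$, are given by
$$\sum_{q\ge0}\frac{z^qP_q(x)}{q!}=\Big(\big(1-zx/n\big)^2-z^2/n^2\Big)^{-n/2},\qquad |x|\le1,\ |z|<n/2 .$$
The right hand side equals $(1-zx/n)^{-n}\big(1-(z/n)^2(1-zx/n)^{-2}\big)^{-n/2}$. So $P_q$ has non-negative coefficients and the parity of $q$. In particular it has no constant term for odd $q$. For $x=1$ and $0\le z\le n/4$ the sum is at most $e^{2z}$.

\begin{lemma}\label{interpolation}
For odd $m$ and $\mu>0$ there is an odd, finitely supported signed measure $\nu_{m,\mu}$ on $[-\mu,\mu]\setminus\{0\}$ such that $\int P\,d\nu_{m,\mu}=P'(0)$ for all polynomials $P$ of degree at most $m$, and
$$\int|x|^r\,d|\nu_{m,\mu}|\le C_r(m/\mu)^{1-r}\qquad\mbox{for every }0\le r<1 .$$
\end{lemma}

{\bf Proof.} By scaling we may take $\mu=1$. The nodes $x_i:=\cos(i\pi/m)$, $0\le i\le m$, are the zeros of $\psi(x):=(1-x^2)T_m'(x)$, where $T_m$ is the Chebyshev polynomial. Give $x_i$ the derivative at zero of its Lagrange polynomial $\psi(x)/(\psi'(x_i)(x-x_i))$ as its weight. This yields the identity for $P$. The measure is odd because the nodes are symmetric.

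The function $\psi$ is even with $|\psi(0)|=m$. The Chebyshev equation gives $\psi'=-xT_m'-m^2T_m$, so $|\psi'(x_i)|\ge m^2$. The weight of $x_i$ is $-\psi(0)/(\psi'(x_i)x_i^2)$, which is at most $1/(mx_i^2)$ in absolute value. The positive nodes are $\sin((2j-1)\pi/(2m))\ge(2j-1)/m$ for $1\le j\le(m+1)/2$. Hence
$$\int|x|^r\,d|\nu_{m,1}|\le2m^{1-r}\sum_{j\ge1}(2j-1)^{r-2}. \eqno\qed$$

\begin{thebibliography}{99}
\bibitem{AKK} T.~B. Armstrong, M.~Koles\'ar and S.~Kwon. Bias-aware inference in regularized regression models. arXiv:2012.14823, 2020.
\bibitem{Axelrod} B.~Axelrod, S.~Garg, Y.~Han, V.~Sharan and G.~Valiant. On the statistical complexity of sample amplification. arXiv:2201.04315, 2022.
\bibitem{BZ} P.~C. Bellec and C.-H. Zhang. De-biasing the Lasso with degrees-of-freedom adjustment. {\it Bernoulli} 28, 2022.
\bibitem{CL} T.~T. Cai and M.~G. Low. Minimax estimation of linear functionals over nonconvex parameter spaces. {\it Ann. Statist.} 32, 2004.
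\bibitem{CMS} J.~Chhor, R.~Mukherjee and S.~Sen. Sparse signal detection in heteroscedastic Gaussian sequence models: sharp minimax rates. {\it Bernoulli} 30, 2024.
\bibitem{CCT} O.~Collier, L.~Comminges and A.~B. Tsybakov. Minimax estimation of linear and quadratic functionals on sparsity classes. {\it Ann. Statist.} 45, 2017.
\bibitem{Donoho} D.~L. Donoho. Statistical estimation and optimal recovery. {\it Ann. Statist.} 22, 1994.
\bibitem{Fan} K.~Fan. Minimax theorems. {\it Proc. Nat. Acad. Sci. USA} 39, 1953.
\bibitem{Hajek} J.~H\'ajek. Local asymptotic minimax and admissibility in estimation. {\it Proc. Sixth Berkeley Symp. Math. Statist. Probab.} 1, 1972.
\bibitem{JvdG} J.~Jankov\'a and S.~van de Geer. Semiparametric efficiency bounds for high-dimensional models. {\it Ann. Statist.} 46, 2018.
\bibitem{Janson} S.~Janson. {\it Gaussian Hilbert Spaces.} Cambridge University Press, 1997.
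\bibitem{JM14} A.~Javanmard and A.~Montanari. Confidence intervals and hypothesis testing for high-dimensional regression. {\it J. Mach. Learn. Res.} 15, 2014.
\bibitem{JM18} A.~Javanmard and A.~Montanari. Debiasing the Lasso: optimal sample size for Gaussian designs. {\it Ann. Statist.} 46, 2018.
\bibitem{JC} J.~Jin and T.~T. Cai. Estimating the null and the proportion of nonnull effects in large-scale multiple comparisons. {\it J. Amer. Statist. Assoc.} 102, 2007.
\bibitem{KG} S.~Kotekal and C.~Gao. Optimal estimation of the null distribution in large-scale inference. arXiv:2401.06350, 2024.
\bibitem{LNS} O.~Lepski, A.~Nemirovski and V.~Spokoiny. On estimation of the $L_r$ norm of a regression function. {\it Probab. Theory Related Fields} 113, 1999.
\bibitem{vdG} S.~van de Geer. On the asymptotic variance of the debiased Lasso. {\it Electron. J. Statist.} 13, 2970--3008, 2019. Numbering as in arXiv:1708.07986, version of August 2018.
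\bibitem{vdGBRD} S.~van de Geer, P.~B\"uhlmann, Y.~Ritov and R.~Dezeure. On asymptotically optimal confidence regions and tests for high-dimensional models. {\it Ann. Statist.} 42, 2014.
\bibitem{XH25} J.~Xie and D.~Huang. Minimax and adaptive estimation of general linear functionals under sparsity. arXiv:2509.25595, 2025.
\bibitem{XH26} J.~Xie and D.~Huang. Linear functional testing with general loadings in sparse regression: separation rates and computational barriers. arXiv:2605.21360, 2026.
\bibitem{ZZ} C.-H. Zhang and S.~S. Zhang. Confidence intervals for low dimensional parameters in high dimensional linear models. {\it J. Roy. Statist. Soc. B} 76, 2014.
\end{thebibliography}

\end{document}
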